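# A short proof of almost sure averaging for evolution equations driven by fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pei, Schmalfuss and Xu proved an almost sure averaging principle for slow–fast evolution equations driven by two fractional Brownian motions. We give a short, self-contained proof. We regard the fast variable as a functional of the slow path. This functional is Lipschitz uniformly in the scale parameter, so it suffices to average along a single path, the solution of the averaged equation. The proof needs no time discretization and no a priori bounds on the coupled system. It also gives convergence in a stronger norm under weaker hypotheses.

## 1. The theorem

Let $V$ be a separable Hilbert space, and write $|\cdot|$ both for its norm and for the operator norm on $\mathcal L(V)$. On $[0,T]$ consider

$$dX^\varepsilon=\big(AX^\varepsilon+f(X^\varepsilon,Y^\varepsilon)\big)dt+h(X^\varepsilon)\,dw(t),\qquad X^\varepsilon(0)=X_0,\tag{1}$$

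$$dY^\varepsilon=\varepsilon^{-1}\big(BY^\varepsilon+g(X^\varepsilon,Y^\varepsilon)\big)dt+d\omega(t/\varepsilon),\qquad Y^\varepsilon(0)=Y_0.\tag{2}$$

Solutions are mild solutions. Integrals against $w$ and $\omega$ are Riemann–Stieltjes integrals, improper at the endpoints. We assume:

* **(H1)** $A$ and $B$ generate analytic $C_0$-semigroups, and $|e^{tB}|\le e^{-\lambda t}$.
* **(H2)** $f,g:V\times V\to V$ are Lipschitz, and the Lipschitz constant $\ell$ of $g$ in its second variable satisfies $\kappa:=\lambda-\ell>0$.
* **(H3)** $h:V\to\mathcal L(V)$ has a bounded, Lipschitz Fréchet derivative $Dh$.

Let $L$ bound the Lipschitz constants of $f,g,h,Dh$, where $V\times V$ has the norm $|x|+|y|$.

Let $\mathbb P$ be the law of a two-sided, trace-class fractional Brownian motion (fBm) with Hurst index $H_2\in(0,1)$ on $\Omega=\{\omega\in C(\mathbb R;V):\omega(0)=0\}$. Put $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. For $x\in V$, a *random fixed point* of the frozen equation

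$$dy=\big(By+g(x,y)\big)dt+d\omega(t)\tag{3}$$

is a random variable $\eta_x$ such that, almost surely, $t\mapsto\eta_x(\theta_t\omega)$ is a continuous solution on $[0,\infty)$. Lemma 3 shows that $\eta_x$ exists, is almost surely unique, and is integrable. The averaged equation is

$$d\bar X=\big(A\bar X+\bar f(\bar X)\big)dt+h(\bar X)\,dw(t),\quad \bar X(0)=X_0,\qquad \bar f(x):=\mathbb E f(x,\eta_x).\tag{4}$$

Let $1-\beta<\gamma<\beta<1$. For a path $u$ with values in $V$ or $\mathcal L(V)$, set

$$|u|_t=\sup_{0\le r\le t}|u(r)|,\qquad [u]_{\beta,t}=\sup_{0\le r<s\le t}\frac{|u(s)-u(r)|}{(s-r)^\beta},$$

$$\|u\|_t=|u|_t+\sup_{0<r<s\le t}r^\gamma\frac{|u(s)-u(r)|}{(s-r)^\gamma}.$$

Write $[u]_\beta=[u]_{\beta,T}$ and $\|u\|=\|u\|_T$. Let $\mathcal C=C([0,T];V)$, and let $E$ be the Banach space of $u\in\mathcal C$ with $\|u\|<\infty$. This is the space $C^{\gamma,\sim}$ of [CGGS, PSX], where the norm is written $\|\cdot\|_{\gamma,\sim}$. Let $C^\beta$ denote the $\beta$-Hölder paths in $\mathcal C$, and $C_0^\beta$ those vanishing at $0$. For $z\in C_0^\beta$,

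$$\|z\|_t\le 2T^\gamma[z]_{\gamma,t}\le 2T^\beta[z]_{\beta,t}.\tag{5}$$

**Theorem.** *Assume (H1)–(H3). There is a set $\Omega_*\subset\Omega$ of probability one with the following property. Let $\omega\in\Omega_*$, $1-\beta<\gamma<\beta<1$, $w\in C^\beta$ and $X_0,Y_0\in V$. Then (1)–(2) has a unique solution in $E\times\mathcal C$ for every $\varepsilon>0$, equation (4) has a unique solution in $E$, and*

$$\lim_{\varepsilon\to0}\,[X^\varepsilon-\bar X]_\beta=0 .$$

*In particular, $\|X^\varepsilon-\bar X\|_{\gamma,\sim}\to0$.*

## 2. Previous work and what is new

**Previous work.** Pei, Schmalfuss and Xu [PSX, Theorem 4.2] proved that $\|X^\varepsilon-\bar X\|_{\gamma,\sim}\to0$ almost surely under the following hypotheses:

* $w$ is a trace-class fBm with Hurst index $H_1>\beta>1/2$, independent of $\omega$;
* $H_2>1-H_1$ and $1-\beta<\gamma<\min(\beta,H_2)$;
* $-A$ and $-B$ are positive and self-adjoint, with compact inverses;
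* $f$ is bounded, and $f,g$ have a common Lipschitz constant smaller than $\lambda$;
* $h$ is Hilbert–Schmidt valued, with bounded first and second derivatives.

These hypotheses imply (H1)–(H3), and $w\in C^\beta$ almost surely. Their theorem is therefore a special case of ours. The appendix checks that the definitions agree.

To my knowledge, theirs is the only existing proof. It uses Khasminskii's discretization [Kh], two auxiliary processes, a priori bounds on both components, and sublinear growth of the fractional Ornstein–Uhlenbeck process. It ends with a nine-term decomposition of the error in a weighted Hölder norm, in which several terms are split further. The finite-dimensional rough-path version [PHSX] also uses discretization.

Hairer and Li [HL] and Li and Sieber [LS1, LS2] prove related averaging theorems with convergence in probability. They allow $h$ to depend on the fast variable, which we do not. Their systems are finite-dimensional or have no feedback from the slow variable.

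**What is new.** The contribution is the proof, which has three steps.

1. The slow equation is stable under perturbation, even when its drift depends on the past of the solution. The stability constant involves only the comparison path (Proposition 2).
2. Solving (2) in terms of the slow path produces such a drift, with a Lipschitz constant independent of $\varepsilon$. Hence it suffices to show that $\bar X$ almost solves the $\varepsilon$-equation.
3. Along any fixed continuous path, the upper limit of the averaging error has derivative zero in time, and so vanishes (Lemma 4).

The same argument gives unweighted $\beta$-Hölder convergence, allows unbounded $f$ and every $H_2\in(0,1)$, and needs no self-adjointness, compactness or independence. A single null set works for all $w$, $X_0$ and $Y_0$.

Several ingredients are known. Deriving averaging from continuous dependence is classical for ordinary differential equations [KK], and residual bounds for Young equations appear in [HL, Lemma 2.2] and [LS2]. The use of random fixed points for this problem is due to [PSX]. Lemma 1(b) is a form of maximal Hölder regularity [Lu, §4.3]. Proposition 2 uses a Bielecki-type norm and a one-sided form of a standard four-point estimate [NR]. Lemma 3 uses the Lyapunov–Perron method. All of these steps are proved below.

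**Facts used without proof.** Apart from elementary analysis, the proof of the Theorem uses four standard facts.

**(F1) Young's inequality [Y].** Suppose $\psi:[r,s]\to\mathcal L(V)$ is $\gamma$-Hölder with constant $c$, and $w\in C^\beta$. Then $\int_r^s\psi\,dw$ exists, and

$$\Big|\int_r^s\psi\,dw-\psi(r)\big(w(s)-w(r)\big)\Big|\le C_{\beta,\gamma}\,c\,[w]_\beta(s-r)^{\beta+\gamma}.$$

**(F2) Analytic semigroups [Lu, Ch. 2].** We have $|A^ke^{rA}|\le Cr^{-k}$ for $k=0,1,2$ and $0<r\le T$, and likewise for $B$. With (H1) this gives $|Be^{rB}|\le Cr^{-1}e^{-\lambda r/2}$ for all $r>0$. Since $e^{\delta A}-I=\int_0^\delta e^{qA}A\,dq$ on $D(A)$, it also gives

$$|(e^{\delta A}-I)A^ke^{rA}|\le Cr^{-k}\min(1,\delta/r),\qquad k=0,1,\quad 0<r,\delta\le T.\tag{6}$$

**(F3) Properties of fBm.** The flow $\theta$ preserves $\mathbb P$ and is ergodic [GS]. For $0<\alpha<H_2$, the variable $[\omega]_{\alpha,1}$ has finite moments of all orders, by Kolmogorov's criterion.

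**(F4) Birkhoff's theorem [Kr].** If $\phi$ is an integrable random variable, then almost surely

$$\lim_{\varepsilon\to0}\int_s^t\phi(\theta_{r/\varepsilon}\omega)\,dr=(t-s)\,\mathbb E\phi\qquad\text{for all }0\le s<t.\tag{7}$$

The $V$-valued case follows from the scalar case by approximating $\phi$ in $L^1$ by simple functions.

Constants $C$ may depend on the coefficients, the exponents, $T$ and $[w]_\beta$. They never depend on $\varepsilon$, $\omega$, the time variables or the frozen point $x$.

## 3. The slow equation

Define $\mathcal Km(t)=\int_0^te^{(t-r)A}\,dm(r)$.

**Lemma 1.** *Let $0<t\le T$.*

*(a) If $\psi:[0,T]\to\mathcal L(V)$ and $\|\psi\|<\infty$, then $m=\int_0^\cdot\psi\,dw$ exists and $[m]_{\beta,t}\le C\|\psi\|_t$.*

*(b) If $m\in C^\beta$, then $\mathcal Km$ exists and $[\mathcal Km]_{\beta,t}\le C[m]_{\beta,t}$. This holds for every $\beta\in(0,1)$ and every generator of an analytic semigroup.*

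*(c) For $\psi$ and $m$ as in (a), $\int_0^te^{(t-r)A}\psi(r)\,dw(r)=\mathcal Km(t)$.*

*Proof.* (a) On $[r,s]\subset(0,t]$, the $\gamma$-Hölder constant of $\psi$ is at most $r^{-\gamma}\|\psi\|_t$. If $r\ge s/2$, then (F1) gives

$$\Big|\int_r^s\psi\,dw\Big|\le C\|\psi\|_t(s-r)^\beta .$$

If $r<s/2$, cut $[r,s]$ at the points $2^{-k}s$ and apply this bound to each piece. The total is at most $C\|\psi\|_t\sum_{k\ge0}(2^{-k}s)^\beta\le C\|\psi\|_t(s-r)^\beta$. The bound also shows that the integral converges as $r\downarrow0$.

(b) For $0\le s<s'\le t$ and $\delta=s'-s$, integration by parts gives

$$\int_s^{s'}e^{(s'-r)A}dm(r)=e^{\delta A}\big(m(s')-m(s)\big)-\int_0^{\delta}Ae^{rA}\big(m(s')-m(s'-r)\big)dr.\tag{8}$$

By (F2), the last integral converges absolutely and the right side has norm at most $C[m]_{\beta,t}\delta^\beta$. The increment $\mathcal Km(s')-\mathcal Km(s)$ is the sum of (8) and $(e^{\delta A}-I)\mathcal Km(s)$. The latter term vanishes if $s=0$. Otherwise, apply (8) on $[0,s]$ and then (6) to get

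$$|(e^{\delta A}-I)\mathcal Km(s)|\le C[m]_{\beta,t}\Big(s^\beta\min(1,\delta/s)+\int_0^\infty r^{\beta-1}\min(1,\delta/r)\,dr\Big)\le C[m]_{\beta,t}\delta^\beta .$$

(c) On a compact subinterval of $(0,t)$, the left Riemann sums of the two integrals differ by $O(\sum|\Delta r|^{\beta+\gamma})$, by (F1). This tends to $0$ with the mesh. Now let the subinterval increase to $(0,t)$. ∎

Let $F:\mathcal C\to\mathcal C$ be a path-dependent drift satisfying

$$|F(u)-F(v)|_t\le K|u-v|_t\qquad\text{for all }u,v\in\mathcal C,\ t\le T.\tag{9}$$

By Lemma 1(c), the mild form of $dX=(AX+F(X))dt+h(X)dw$ with $X(0)=X_0$ is $X=\Phi X$, where

$$\Phi u=e^{\cdot A}X_0+\mathcal K\Big(\int_0^\cdot F(u)\,dr+\int_0^\cdot h(u)\,dw\Big).$$

The first term lies in $E$ by (6). For $u\in E$, the second lies in $C_0^\beta\subset E$ by Lemma 1. Thus $\Phi$ maps $E$ to itself.

**Proposition 2.** *The map $\Phi$ has a unique fixed point $X\in E$. If $v\in E$, $\|v\|\le R$ and $\Phi v-v\in C_0^\beta$, then*

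$$[X-v]_\beta\le C_{K,R}\,[\Phi v-v]_\beta .\tag{10}$$

*The constant depends on $F$ and $v$ only through $K$ and $R$.*

*Proof.* **Step 1: a Lipschitz bound.** Let $u,v\in E$ and $z=u-v$. Writing time as a subscript, the increment of $h(u)-h(v)$ from $r$ to $s$ equals

$$h(v_s+z_s)-h(v_s+z_r)+\int_0^1\big(Dh(v_s+qz_r)-Dh(v_r+qz_r)\big)z_r\,dq .$$

Its norm is at most $L|z_s-z_r|+L|v_s-v_r||z_r|$. Hence $\|h(u)-h(v)\|_t\le L(1+\|v\|)\|u-v\|_t$. Lemma 1 and (9) now give

$$[\Phi u-\Phi v]_{\beta,t}\le C_K(1+\|v\|)\,\|u-v\|_t .\tag{11}$$

Note that the constant does not involve $\|u\|$.

**Step 2: a contracting norm.** For $\tau>0$, define the equivalent norm $N(z)=\sup_{t\le T}2^{-t/\tau}\|z\|_t$ on $E$. Let $z\in C_0^\beta$ and $\sigma=\max(t-\tau,0)$. On $[0,t]$, write $z$ as the stopped path $z(\cdot\wedge\sigma)$ plus a remainder. The remainder vanishes on $[0,\sigma]$, so its $\gamma$-Hölder seminorm is at most $\tau^{\beta-\gamma}[z]_{\beta,t}$. By (5),

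$$\|z\|_t\le\|z\|_\sigma+2T^\gamma\tau^{\beta-\gamma}[z]_{\beta,t},$$

where $\|z\|_0=0$. Since $2^{-t/\tau}\|z\|_\sigma\le\frac12N(z)$, it follows that

$$N(z)\le4T^\gamma\tau^{\beta-\gamma}\sup_{t\le T}2^{-t/\tau}[z]_{\beta,t}.$$

Apply this to $z=\Phi u-\Phi v$, use (11), and choose $\tau=\tau(K,R)$ small. The resulting norm $N_R$ satisfies

$$N_R(\Phi u-\Phi v)\le\tfrac12N_R(u-v)\qquad\text{for all }u,v\in E\text{ with }\|v\|\le R.\tag{12}$$

**Step 3: existence.** Let $u_0=0$ and $u_{n+1}=\Phi u_n$. By (12) with $v=0$, we have $N_0(u_{n+1})\le\frac12N_0(u_n)+N_0(\Phi0)$. Hence $R':=\sup_n\|u_n\|$ is finite. By (12) with $R'$, the sequence $(u_n)$ is Cauchy and its limit is a fixed point.

**Step 4: uniqueness and stability.** For any fixed point $X$ and any $v$ with $\|v\|\le R$, write

$$X-v=(\Phi X-\Phi v)+(\Phi v-v).$$

By (12), $N_R(X-v)\le2N_R(\Phi v-v)$. This proves uniqueness. With (5), it also gives $\|X-v\|\le C_{K,R}[\Phi v-v]_\beta$ when $\Phi v-v\in C_0^\beta$. Applying (11) to the first term of the same decomposition gives (10). ∎

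## 4. The fast equation

Let $\omega$ be locally Hölder and $u\in\mathcal C$. The fast equation with input $u$ is

$$Y(t)=e^{tB/\varepsilon}Y(0)+\frac1\varepsilon\int_0^te^{(t-r)B/\varepsilon}g\big(u(r),Y(r)\big)dr+\int_0^te^{(t-r)B/\varepsilon}d\omega(r/\varepsilon).\tag{13}$$

The last term is continuous by Lemma 1(b). Since $g$ is Lipschitz, Picard iteration gives a unique continuous solution for each initial value. Denote the solution starting at $Y_0$ by $Y^\varepsilon[u]$.

Let $Y,Y'$ solve (13) with inputs $u,v$. The noise cancels in their difference, so $|Y(t)-Y'(t)|\le\varphi(t)$, where

$$\varphi(t)=e^{-\lambda t/\varepsilon}|Y(0)-Y'(0)|+\frac1\varepsilon\int_0^te^{-\lambda(t-r)/\varepsilon}\big(L|u(r)-v(r)|+\ell|Y(r)-Y'(r)|\big)dr.$$

Differentiation gives $\varepsilon\dot\varphi\le-\kappa\varphi+L|u-v|$. Therefore

$$|Y(t)-Y'(t)|\le e^{-\kappa t/\varepsilon}|Y(0)-Y'(0)|+L\int_0^{t/\varepsilon}e^{-\kappa q}\,|(u-v)(t-\varepsilon q)|\,dq.\tag{14}$$

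**Lemma 3.** *There are a $\theta$-invariant set $\Omega_0$ of probability one, consisting of locally Hölder paths, and random variables $\eta_x$, $x\in V$, with finite moments of all orders, such that for all $\omega\in\Omega_0$ and $x,x'\in V$:*

*(i) $t\mapsto\eta_x(\theta_t\omega)$ is a continuous solution of (3);*

*(ii) $|\eta_x(\omega)-\eta_{x'}(\omega)|\le C|x-x'|$.*

*In particular, $\bar f$ is well defined and Lipschitz. Every random fixed point of (3) equals $\eta_x$ almost surely.*

*Proof.* Fix $\alpha\in(0,H_2)$ and $\mu=\kappa/4$, and put

$$M(\omega)=\sum_{n\in\mathbb Z}e^{-\mu|n|}[\theta_n\omega]_{\alpha,1}.$$

By (F3), $M$ has finite moments of all orders. The set $\Omega_0=\{M<\infty\}$ is invariant, because every unit interval is covered by two consecutive intervals $[n,n+1]$.

Let $\omega\in\Omega_0$. Cutting $[t-r,t]$ at the integers gives $|\omega(t)-\omega(t-r)|\le Me^{\mu(|t|+r+1)}r^\alpha$. By (F2) and dominated convergence,

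$$Z(t)=-\int_0^\infty Be^{rB}\big(\omega(t)-\omega(t-r)\big)dr$$

is continuous on $\mathbb R$ and satisfies $|Z(t)|\le CMe^{\mu|t|}$.

Let $G$ be the Banach space of continuous $y:\mathbb R\to V$ with $|y|_G=\sup_te^{-\mu|t|}|y(t)|<\infty$. The map

$$\Gamma_xy(t)=Z(t)+\int_0^\infty e^{rB}g\big(x,y(t-r)\big)dr$$

is a contraction of $G$ with constant $\ell/(\lambda-\mu)<1$. Moreover, $|\Gamma_00|_G\le C(1+M)$ and $|\Gamma_xy-\Gamma_{x'}y|_G\le L|x-x'|/\lambda$. Its fixed point $y_x$ therefore satisfies

$$|y_0|_G\le C(1+M),\qquad |y_x-y_{x'}|_G\le C|x-x'|.$$

Put $\eta_x(\omega)=y_x(0)$, which is measurable as a limit of Picard iterates. The moment bounds and (ii) follow.

Replacing $\omega$ by $\theta_t\omega$ replaces $Z$ by $Z(t+\cdot)$. Uniqueness of the fixed point then gives $y_x(t)=\eta_x(\theta_t\omega)$. For $t>0$, the part $r>t$ of the integral defining $Z(t)$ contributes $e^{tB}\omega(t)+e^{tB}Z(0)$. By (8), applied to $B$ and $\omega$,

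$$Z(t)=e^{tB}Z(0)+\int_0^te^{(t-r)B}d\omega(r).$$

Splitting the integral in $y_x=\Gamma_xy_x$ at $r=t$ now gives the mild form of (3). This proves (i).

Finally, let $\eta'$ be another random fixed point and put $\Delta=|\eta_x-\eta'|$. By (14) with $\varepsilon=1$, almost surely $\Delta\circ\theta_t\le e^{-\kappa t}\Delta\to0$. The law of $\Delta\circ\theta_t$ does not depend on $t$, so $\Delta=0$ almost surely. ∎

## 5. Averaging along a fixed path

Choose a countable dense set $D\subset V$ containing $0$. Let $\Omega_*$ be the set of $\omega\in\Omega_0$ for which (7) holds for each of the random variables

$$f(x,\eta_x)\quad(x\in D),\qquad |\eta_0|^p\quad(p\in\mathbb N).$$

There are countably many of them, so $\mathbb P(\Omega_*)=1$.

**Lemma 4.** *Let $\omega\in\Omega_*$, $Y_0\in V$ and $u\in\mathcal C$, and set*

$$\rho^\varepsilon(t)=\int_0^t\Big(f\big(u(r),Y^\varepsilon[u](r)\big)-\bar f\big(u(r)\big)\Big)dr .$$

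*Then $[\rho^\varepsilon]_\beta\to0$ as $\varepsilon\to0$, for every $\beta\in(0,1)$.*

*Proof.* Fix $x\in D$. By Lemma 3(i) and a change of time, $r\mapsto\eta_x(\theta_{r/\varepsilon}\omega)$ solves (13) with constant input $x$. By (14), its distance from $Y^\varepsilon[u](r)$ is at most

$$b^\varepsilon(r):=e^{-\kappa r/\varepsilon}|Y_0-\eta_x(\omega)|+L\int_0^{r/\varepsilon}e^{-\kappa q}|u(r-\varepsilon q)-x|\,dq .$$

The functions $b^\varepsilon$ are bounded uniformly in $\varepsilon$, and $b^\varepsilon(r)\to(L/\kappa)|u(r)-x|$ for each $r>0$. Since $f$ and $\bar f$ are Lipschitz,

$$\Big|\dot\rho^\varepsilon(r)-\Big(f\big(x,\eta_x(\theta_{r/\varepsilon}\omega)\big)-\bar f(x)\Big)\Big|\le C|u(r)-x|+Lb^\varepsilon(r).\tag{15}$$

Integrate over $[s,t]\subset[0,T]$. By (7) and dominated convergence,

$$\limsup_{\varepsilon\to0}|\rho^\varepsilon(t)-\rho^\varepsilon(s)|\le C\int_s^t|u(r)-x|\,dr.\tag{16}$$

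Neither the left side nor $C$ depends on $x$. By density, (16) holds for every $x\in V$, and we may take $x=u(s)$. Thus $\Lambda(t):=\limsup_{\varepsilon\to0}|\rho^\varepsilon(t)|$ is finite and satisfies

$$|\Lambda(t)-\Lambda(s)|\le C(t-s)\sup_{s\le r\le t}|u(r)-u(s)|.$$

Since $u$ is continuous, $\Lambda$ has derivative zero everywhere. As $\Lambda(0)=0$, we conclude that $\rho^\varepsilon\to0$ pointwise.

To upgrade the convergence, choose $p\in\mathbb N$ with $\nu:=1-1/p>\beta$. By (15) with $x=0$, we have $|\dot\rho^\varepsilon(r)|\le c+L|\eta_0(\theta_{r/\varepsilon}\omega)|$, with $c$ independent of $r$ and $\varepsilon$. By (7), $\dot\rho^\varepsilon$ stays bounded in $L^p(0,T;V)$ as $\varepsilon\to0$. By Hölder's inequality, $[\rho^\varepsilon]_\nu$ stays bounded too. Equicontinuity now gives $|\rho^\varepsilon|_T\to0$, and hence

$$[\rho^\varepsilon]_\beta\le[\rho^\varepsilon]_\nu^{\beta/\nu}\,\big(2|\rho^\varepsilon|_T\big)^{1-\beta/\nu}\longrightarrow0.\qquad∎$$

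## 6. Proof of the Theorem

Fix $\omega\in\Omega_*$. Since $\bar f$ is Lipschitz, Proposition 2 gives a unique solution $\bar X\in E$ of (4).

Define $F^\varepsilon(u)=f(u,Y^\varepsilon[u])$. By (14),

$$|Y^\varepsilon[u]-Y^\varepsilon[v]|_t\le(L/\kappa)|u-v|_t .$$

So $F^\varepsilon$ satisfies (9) with $K=L(1+L/\kappa)$, **independently of $\varepsilon$**. Let $\Phi^\varepsilon$ be the corresponding map. A pair $(X,Y)\in E\times\mathcal C$ solves (1)–(2) exactly when $Y=Y^\varepsilon[X]$ and $X=\Phi^\varepsilon X$. Proposition 2 therefore gives existence and uniqueness of $(X^\varepsilon,Y^\varepsilon)$.

Let $\rho^\varepsilon$ be as in Lemma 4, with $u=\bar X$. Subtract the mild form of (4) from the definition of $\Phi^\varepsilon\bar X$. The initial terms and the $dw$-integrals cancel, leaving

$$\Phi^\varepsilon\bar X-\bar X=\mathcal K\rho^\varepsilon .$$

Apply (10) with $v=\bar X$ and $R=\|\bar X\|$, followed by Lemma 1(b) and Lemma 4:

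$$[X^\varepsilon-\bar X]_\beta\le C_{K,R}\,[\mathcal K\rho^\varepsilon]_\beta\le C\,C_{K,R}\,[\rho^\varepsilon]_\beta\longrightarrow0 .$$

Since $X^\varepsilon-\bar X$ vanishes at $0$, inequality (5) gives $\|X^\varepsilon-\bar X\|_{\gamma,\sim}\to0$. ∎

## Appendix. Agreement with the definitions in [PSX]

This appendix only checks that our $X^\varepsilon$ and $\bar X$ are the objects considered in [PSX].

**The averaged drift.** In [PSX], $\bar f(x)=\mathbb Ef(x,Y_F^1(\omega,x))$, where $Y_F^1(\cdot,x)$ is a random fixed point of (3). By Lemma 3 it equals $\eta_x$ almost surely, so the two drifts coincide.

**The fast integral.** In [PSX], $\int_0^te^{(t-r)B}d\omega(r)$ is defined as $\omega(t)+B\int_0^te^{(t-r)B}\omega(r)\,dr$. This agrees with (8), because $B$ is closed and $B\int_0^te^{rB}\omega(t)\,dr=(e^{tB}-I)\omega(t)$. The same applies to $B/\varepsilon$ and $\omega(\cdot/\varepsilon)$.

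**The slow integral.** In [PSX], $\int_a^b\Psi\,dw$ is defined by Zähle's formula. For $1-\beta<\alpha<\gamma$, it is a fixed constant times $\int_a^bP_a(r)Q_b(r)\,dr$, where

$$P_a(r)=\frac{\Psi(r)}{(r-a)^\alpha}+\alpha\int_a^r\frac{\Psi(r)-\Psi(q)}{(r-q)^{1+\alpha}}\,dq,$$

$$Q_b(r)=\frac{w(r)-w(b)}{(b-r)^{1-\alpha}}+(1-\alpha)\int_r^b\frac{w(r)-w(q)}{(q-r)^{2-\alpha}}\,dq .$$

If $\Psi$ is $\gamma$-Hölder on $[a,b]$, this equals the Riemann–Stieltjes integral [Z, Theorem 4.2.1]. That scalar result extends to $V$ by taking finite-dimensional projections of $w$. Indeed, these converge to $w$ in $C^{\beta'}$ for $1-\alpha<\beta'<\beta$, and both integrals are continuous in that norm.

Now let $\Psi(r)=e^{(t-r)A}h(u(r))$ with $u\in E$. This function is bounded, and (6) gives

$$|\Psi(r)-\Psi(q)|\le C_u(r-q)^\gamma\big(q^{-\gamma}+(t-r)^{-\gamma}\big),\qquad 0<q<r<t.$$

So the two integrals agree on every $[a,b]\subset(0,t)$. The same estimate gives

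$$|P_a(r)|\le C_u\big((r-a)^{-\alpha}+(t-r)^{-\gamma}\big),$$

and $|Q_b(r)|\le C$ because $\alpha+\beta>1$. The functions $\mathbf 1_{(a,b)}P_aQ_b$ are therefore bounded in $L^p(0,t;V)$ for some $p>1$. They converge pointwise to $P_0Q_t$ as $a\downarrow0$ and $b\uparrow t$. By Vitali's theorem, Zähle's integral over $[0,t]$ equals our improper Riemann–Stieltjes integral.
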